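# A short proof of the matching bounds for maximal 1-planar graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biedl and Wittnebel proved four sharp lower bounds on the matching number of maximal 1-planar graphs and saturated 1-planar drawings. We give a short proof of all four, for the same values of $n$, and of their sharpness. The main step applies Euler's formula to one plane bipartite graph, which joins a Tutte–Berge set to the single vertices that it isolates.

## 1. Introduction

Graphs are finite and simple, except in Section 5. A *drawing* is a polygonal drawing on the sphere in which every edge is crossed at most once and crossing edges have four distinct ends. A graph is *1-planar* if it has a drawing.

A drawing is *saturated* if no edge between non-adjacent vertices can be added to it. A 1-planar graph is *maximal* if all its drawings are saturated. We write $\mu(G)$ for the size of a maximum matching of $G$.

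**Theorem 1** (Biedl and Wittnebel [4]). *Let $G$ be a graph on $n\ge3$ vertices that has a saturated drawing. Then $\mu(G)\ge\min\{\lfloor n/2\rfloor,\beta\}$, with $\beta$ as follows.*

| | further hypothesis on $G$ | $\beta$ | $\beta\le\lfloor n/2\rfloor$ exactly when |
|---|---|---|---|
| (a) | 3-connected | $(n+4)/3$ | $n=8$ or $n\ge10$ |
| (b) | none | $(n+6)/4$ | $n=6$ or $n\ge8$ |
| (c) | maximal and 3-connected | $(2n+6)/5$ | $n=12,14$ or $n\ge16$ |
| (d) | maximal | $(3n+14)/10$ | $n=8$ or $n\ge10$ |

*In each case there are arbitrarily large graphs with $\mu(G)=\beta$.*

**Previous work.** Nishizeki and Baybars [7] proved the bound in (a) for 3-connected planar graphs. Fabrici et al. [6] showed that the graphs in (a) have 3-connected planar spanning subgraphs, which gives a second route to that bound. For recent work under higher connectivity, see [8].

To my knowledge, the only previous proof of (b)–(d) is the one in [4]. It triangulates the drawing with parallel edges and divides it into several types of "patches" determined by a Tutte–Berge set. It then moves weights between cells by a rule with a parameter, and bounds the weights of patches of degree 2, 3 and 4 by a long case analysis. Sharpness for maximal graphs is proved there by describing all drawings of the examples.

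**What is new.** The contribution of this paper is the proof.

- For (b)–(d) we count only the one-vertex components left by the Tutte–Berge set. We join them to that set by a plane bipartite graph, show that its short faces cannot be empty, and apply Euler's formula. This replaces the triangulation, the patches, the weight transfer and the case analysis.
- For sharpness we use the constructions of [4], but do not prove them saturated or maximal. We show only that no extension can enlarge the matching bound given by the obvious Tutte–Berge set. This removes the classification of their drawings.

The lower bounds use only Euler's formula and the Tutte–Berge formula [2],
$$n-2\mu(G)=\max_{S\subseteq V(G)}\bigl(\operatorname{odd}(G-S)-|S|\bigr),$$
where $\operatorname{odd}$ counts the components of odd order. As in [4], sharpness also uses the uniqueness of the drawing of $K_6$.

## 2. Two facts about drawings

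The *cells* of a drawing are the components of its complement. A *free arc* is a simple curve between two vertices whose interior lies in a cell. The arguments in this section are standard; compare [1, 5] for Lemma 2 and [6] for the rerouting in Lemma 3.

**Lemma 2.** *In a saturated drawing of $G$, with $n\ge 3$:*

1. *Any two vertices on the boundary of one cell are adjacent.*
2. *If $vu$ crosses $ab$, there are free arcs from $v$ to $a$ and from $v$ to $b$ that meet only at $v$. The vertices $v,u,a,b$ are pairwise adjacent.*
3. *$G$ is 2-connected.*

*Proof.* Part 1 is immediate. For part 2, run beside $vu$ from $v$ to the crossing, then beside $ab$ to $a$. On the other side of $vu$, do the same to reach $b$. Adjacency follows from part 1 and symmetry.

For part 3, suppose that $G-X$ is disconnected, where $|X|\le1$. For each component $C$ of $G-X$, let $D_C$ be the part of the drawing formed by $C$ and its incident edges, with $X$ removed. By part 2, these sets partition the drawing minus $X$. Following a curve that avoids $X$ from one of them to another, we find a cell whose boundary meets two of them.

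A cell whose boundary meets $D_C$ has a vertex of $C$ on its boundary. Indeed, if the common point is not a vertex, the boundary continues from it along an uncrossed edge or along two half-edges at a crossing. Either way it reaches two vertices of $C\cup X$. So one cell has vertices of two components on its boundary, contradicting part 1. ∎

**Lemma 3.** *Let $G$ be maximal and drawn with the fewest possible crossings. Then each end of a crossed edge is incident with at least three uncrossed edges.*

*Proof.* Let $vu$ cross $ab$. The edges $va$ and $vb$ are uncrossed, since otherwise we could move them to the free arcs of Lemma 2 and save a crossing.

Suppose they are the only uncrossed edges at $v$. By the same argument, every crossed edge at $v$ crosses $ab$. So $vu$ is the only one, and $v$ has degree 3. Redrawing $ab$ beside the path $avb$, on the side away from $vu$, saves a crossing. This is a contradiction. ∎

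## 3. The lower bounds

Fix a saturated drawing of $G$. If $G$ is maximal, choose one with the fewest crossings. Put $\delta=n-2\mu(G)$. We may assume $\delta\ge2$, since otherwise $\mu(G)=\lfloor n/2\rfloor$.

Let $S$ be a largest set attaining the maximum in the Tutte–Berge formula. Every component of $G-S$ is odd, since a vertex of an even component could be added to $S$. Call a component a *singleton* if it has one vertex, and *large* otherwise. We use the following notation:

- $s=|S|$;
- $I$ is the set of singletons, and $i=|I|$;
- $t$ is the number of large components;
- $t_5$ is the number of components with at least five vertices.

Then
$$\delta=i+t-s,\qquad n\ge s+i+3t+2t_5 .$$
As $G-S$ is disconnected, we have $s\ge2$, and $s\ge3$ if $G$ is 3-connected.

**Proposition 4.** *Under the hypotheses of (a), (b), (c), (d) respectively,*
$$
\begin{aligned}
&\text{(A)}\quad i+t\le2s-4, &\qquad &\text{(B)}\quad i\le3s-6+t,\\
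&\text{(C)}\quad i\le s-2, &\qquad &\text{(D)}\quad 3i\le7s-14+t+2t_5 .
\end{aligned}
$$

The four bounds follow, because $\mu(G)=(n-\delta)/2$ and, in the respective cases,
$$
\begin{aligned}
3\delta+8&=(s+i+t)+2(i+t-2s+4)\le n,\\
2\delta+6&=(s+i+3t)+(i-3s+6-t)\le n,\\
5\delta+12&=(s+i+3t)+2(i+t-2s+4)+2(i-s+2)\le n,\\
5\delta+14&=2(s+i+3t+t_5)+(3i-7s+14-t-2t_5)\le 2n .
\end{aligned}
$$

**Proof of (A).** This is the usual contraction argument for planar graphs. Turn each crossing into a vertex. Enlarge each component of $G-S$ by the crossings on its incident edges. The enlarged components are connected, and they are disjoint by Lemma 2(2). Each has at least three neighbours in $S$.

Contract each of them, and keep one edge to each of its neighbours in $S$. This gives a simple planar bipartite graph with $s+i+t$ vertices and at least $3(i+t)$ edges. Hence $3(i+t)\le2(s+i+t)-4$, which is (A). ∎

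If $i\le1$, then $t=\delta+s-i\ge3$, and (B)–(D) follow from the lower bounds on $s$. So assume $i\ge2$.

### The bipartite graph

For each $v\in I$ we choose curves from $v$ to its neighbours, all of which lie in $S$.

- If $v$ has at least two uncrossed edges, choose all its uncrossed edges.
- Otherwise $v$ has a crossed edge, by Lemma 2(3). Choose the two free arcs given by Lemma 2(2).

Free arcs at different singletons lie in different cells, by Lemma 2(1). So the chosen curves and their ends form a simple plane bipartite graph $B$, and **no edge of $G$ crosses $B$**. Each $v\in I$ has degree $d(v)\ge2$ in $B$. Lemma 3 gives:

> $(*)$ If $G$ is maximal, then all edges of $B$ are uncrossed edges of $G$, and $d(v)=2$ only if $v$ has degree 2 in $G$.

Let $B$ have $e$ edges and $f$ faces, and let $s_0=|S\setminus V(B)|$. Whether or not $B$ is connected, Euler's formula gives
$$e-f\le i+s-s_0-2. \tag{1}$$

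We regard faces as open sets. The vertices of $G$ that lie in faces are the $s_0$ vertices of $S\setminus V(B)$ and the vertices of the large components. Each large component lies in a single face, and its neighbours lie in the closure of that face.

Let $\ell(F)$ be the number of corners of a face $F$ at vertices of $I$. Then $\sum_F\ell(F)=e$. A boundary walk alternates between $I$ and $S$, and it never turns back at a vertex of $I$. So each boundary walk has at least two corners at $I$. Thus $\ell(F)\ge2$, and a face with $\ell(F)\le3$ has only one boundary walk. Two kinds of face matter.

- A *quadrilateral* is a face with $\ell(F)=2$. Its boundary is a 4-cycle $avbw$ with $v,w\in I$. (If $v=w$, then $B$ would be just the path $avb$, although $i\ge2$.)
- A *thin hexagon* is a face with $\ell(F)=3$ whose corners at $I$ all have $d=2$. Its boundary is a 6-cycle $aubvcw$ with $u,v,w\in I$. (The vertices $a,b,c$ are distinct, so $u,v,w$ have different neighbourhoods in $B$.)

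**Lemma 5.**

1. *Every quadrilateral contains a vertex of $G$.*
2. *If $G$ is maximal, every thin hexagon contains a vertex of $G$.*
3. *Suppose a quadrilateral $F$ contains no vertex of $S$. Then $G$ is not 3-connected. If $G$ is maximal, then $F$ contains a component with at least five vertices.*

*Proof.* (1) Suppose the quadrilateral $avbw$ contains no vertex. The edges of $G$ inside it join its corners. No two of them cross, by Lemma 2(2), since $v$ and $w$ are not adjacent. Any such edge other than $ab$ has the same ends as a side, and only cuts off a digon. So we can add $vw$, crossing at most $ab$. This contradicts saturation.

(2) Suppose the thin hexagon $aubvcw$ contains no vertex. By $(*)$, the vertices $u,v,w$ have degree 2 in $G$. So the edges inside it are among $ab,bc,ca$, and they are uncrossed. If $ab$ is inside, redraw it just outside the hexagon, beside the path $aub$. Now we can add $uv$, crossing at most $bc$. This contradicts maximality.

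(3) Let $F=avbw$. By part 1, $F$ contains a large component $C$. Its only possible neighbours are $a$ and $b$, so $\{a,b\}$ separates $C$ from $v$.

Suppose that $G$ is maximal and $C$ has just three vertices $x,y,z$. By $(*)$, the edges $va$ and $vb$ are sides of $F$. Since $F$ contains no vertex of $S$, no edge at $v$ enters $F$. Erase $C$ and its incident edges. In a thin empty strip of $F$ beside $avb$, draw the following:

- a path $axyb$ running parallel to $avb$;
- the vertex $z$ between these two paths, joined to all of $a,x,y,b,v$;
- the edges $ay$ and $bx$ on the other side of $axyb$, crossing each other.

This restores every erased edge and adds $vz$, contradicting maximality. Since $|C|$ is odd, $|C|\ge5$. ∎

Let $q$ be the number of quadrilaterals and $r$ the number of thin hexagons.

**Proof of (B) and (C).** We have $e=\sum_F\ell(F)\ge3f-q$, so $2e-q\le3(e-f)$. By (1),
$$2e-3i\le3s-6+q-3s_0 .$$
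In all cases $e\ge2i$, and $q\le s_0+t$ by Lemma 5(1). This gives (B).

If $G$ is maximal and 3-connected, then $e\ge3i$ by $(*)$, and $q\le s_0$ by Lemma 5(3). This gives (C). ∎

**Proof of (D).** Give each corner at $v\in I$ weight 2 if $d(v)=2$, and weight 3 otherwise. The corners at $v$ then weigh at most $7d(v)-10$ in total. A quadrilateral has weight at least 4, a thin hexagon has weight 6, and every other face has weight at least 7. Hence
$$7f-3q-r\le7e-10i .$$
By (1),
$$3i\le7s-14-7s_0+(q+r)+2q .$$
Lemma 5 gives $q+r\le s_0+t$ and $q\le s_0+t_5$, and (D) follows. ∎

This proves all four lower bounds.

## 4. Sharpness

The constructions are those of [4]; the insertion of copies of $K_6$ goes back to [6].

Let $s\ge6$ be even. Let $T$ be the plane bipyramid, which consists of a cycle $x_1\dots x_{s-2}$ and two apices $p,p'$ joined to every $x_j$. Put $S=V(T)$. The graph $T$ is 3-connected and has $3s-6$ edges and $2s-4$ faces. Its faces can be coloured black and white, $s-2$ of each, so that each edge borders both colours.

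### Cases (a) and (b)

Subdivide each edge $px_j$ by a vertex $v_j$. In each resulting pentagon $p\,v_j\,x_j\,x_{j+1}\,v_{j+1}$, draw the diagonals $px_j$ and $v_jx_{j+1}$. They cross at a point $y_j$. Do the same at $p'$, obtaining $v'_j$ and $y'_j$.

This is the drawing for (a). It has $n=3s-4$ vertices. It is 3-connected, since it contains $T$ and each new vertex has three neighbours in $T$.

For (b), also place a vertex $w_j$ beside each edge $x_jx_{j+1}$ and join it to both ends. Then $n=4s-6$.

The closed curve $p\,y_{j-1}\,x_j\,y_j$ encloses $v_j$ and no other vertex, and likewise for $v'_j$. The closed curve $x_j\,y_j\,x_{j+1}\,y'_j$ encloses $w_j$ and no other vertex. These curves run along crossed edges, so no added edge can cross them.

Extend each drawing arbitrarily to a saturated one. Every edge still has an end in $S$, so $\mu\le s$. This equals $(n+4)/3$ in case (a) and $(n+6)/4$ in case (b).

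### Cases (c) and (d)

We use the following known fact [3, Observation 7]:

> In every drawing of $K_6$, the uncrossed edges form a triangular prism, and the other six edges are the crossing diagonals of its three quadrilateral faces.

Let the prism have triangles $a_1a_2a_3$ and $b_1b_2b_3$, and edges $a_jb_j$. The six crossed edges cut the sphere into five regions, which we call *chambers*. The vertex sets on their boundaries are $\{a_1,a_2,a_3\}$, $\{b_1,b_2,b_3\}$ and the three pairs $\{a_j,b_j\}$.

To *fill* a face of $T$, add three vertices that form a $K_6$ with its corners. Define two graphs:

- $H_3$: fill every black face. For each white face, add a vertex joined to its three corners.
- $H_2$: fill every face. For each edge of $T$, add a vertex joined to its two ends.

Both are 1-planar: draw each $K_6$ inside its face, and each remaining new vertex inside its white face or beside its edge. The singletons of $H_k-S$ have pairwise different neighbourhoods of size $k$.

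Let $G$ be **any** maximal 1-planar graph that contains $H_k$ and has the same vertices. Fix a drawing of $G$. We claim that no edge of $G$ joins two components of $H_k-S$.

*Step 1: the filling vertices gain no neighbours.* Let $K$ be the $K_6$ on a filled face with corner set $A$. Each component of $H_k-V(K)$ lies in one chamber of $K$, and its neighbours in $K$ lie on the boundary of that chamber.

The graph $T-A$ is connected and is adjacent to all three vertices of $A$. So $A$ is a triangle of the prism, say $A=\{a_1,a_2,a_3\}$. Any component of $H_k-V(K)$ that does not contain $T-A$ is a single vertex with two neighbours in $A$. Hence all vertices outside $K$ lie in the chamber of $A$. None of them can be adjacent to $b_1$, $b_2$ or $b_3$.

*Step 2: no two singletons are adjacent.* The crossed edges of $K$ contain three curves that start at the crossing of $a_1b_2$ and $a_2b_1$ and are otherwise disjoint. One goes to $a_1$, one to $a_2$, and one through $b_1$ to $a_3$. No edge outside $K$ can cross them.

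Over all filled faces, these curves form a plane drawing $W$ of the incidence graph between $S$ and the filled faces. The graph $W$ is connected and bipartite. Its girth is at least $2k$, because for $k=3$ two black faces share at most one vertex.

If $h$ faces are filled, then $W$ has $s+h$ vertices and $3h$ edges. So it has $2h-s+2$ faces, of total length $6h$. Here $h=s-2$ for $k=3$ and $h=2s-4$ for $k=2$. In both cases the average face length is exactly $2k$. By the girth bound, every face has length $2k$, and so has only $k$ vertices of $S$ on its boundary.

Two adjacent singletons would lie in the same face of $W$. Together they have at least $k+1$ neighbours in $S$, all on the boundary of that face. This is impossible, and the claim is proved.

Thus the components of $G-S$ are those of $H_k-S$, and all of them are odd. We apply the Tutte–Berge formula.

- For $k=3$, the graph $G$ is 3-connected, since it contains $T$ and every other vertex has three neighbours in $T$. Here $n=5s-8$, and $G-S$ has $2s-4$ components. So $\mu(G)\le2s-2=(2n+6)/5$.
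- For $k=2$, we have $n=10s-18$, and $G-S$ has $5s-10$ components. So $\mu(G)\le3s-4=(3n+14)/10$.

This completes the proof of Theorem 1. ∎

## 5. Parallel edges

Biedl and Wittnebel also extend (a) and (b) to drawings of loopless multigraphs that have no digon cell and admit no further edge subject to these conditions.

Our proof covers this extension. An edge between non-adjacent vertices never creates a digon cell, so such a drawing is saturated in our sense and Lemma 2 holds. Only two changes are needed:

- In constructing $B$, count and choose only one edge from each class of parallel uncrossed edges.
- In Lemma 5(1), note that at most one copy of $ab$ lies in the empty quadrilateral, since two consecutive copies would bound a digon cell.

The additional multigraph examples in [4, Section 5] lie outside Theorem 1 and are not reproved here.

## References

[1] J. Barát and G. Tóth, Improvements on the density of maximal 1-planar graphs, *J. Graph Theory* 88 (2018), 101–109.

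[2] C. Berge, Sur le couplage maximum d'un graphe, *C. R. Acad. Sci. Paris* 247 (1958), 258–259.

[3] T. Biedl, G. Liotta and F. Montecchiani, On visibility representations of non-planar graphs, *Proc. SoCG 2016*. Numbering as in arXiv:1511.08592.

[4] T. Biedl and J. Wittnebel, Large matchings in maximal 1-planar graphs, arXiv:2301.01394 (2023).

[5] F. J. Brandenburg, D. Eppstein, A. Gleißner, M. T. Goodrich, K. Hanauer and J. Reislhuber, On the density of maximal 1-planar graphs, *Graph Drawing 2012*, LNCS 7704, 327–338.

[6] I. Fabrici, J. Harant, T. Madaras, S. Mohr, R. Soták and C. T. Zamfirescu, Long cycles and spanning subgraphs of locally maximal 1-planar graphs, *J. Graph Theory* 95 (2020), 125–137.

[7] T. Nishizeki and I. Baybars, Lower bounds on the cardinality of the maximum matchings of planar graphs, *Discrete Math.* 28 (1979), 255–267.

[8] L. Zhang, Y. Huang and Z. Ouyang, Near-perfect matchings in highly connected 1-planar graphs with a local crossing constraint, arXiv:2602.05267 (2026).
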